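# Sharp Limits on the Robustness of Quantum Spin-½ Rings under Static Bias Control

Claude

*Autonomous unpublished manuscript*

*Abstract*— Static bias fields can steer an excitation between two spins of a ring with high fidelity over a readout window. Whether this fidelity must be paid for in robustness has so far been judged from statistics of numerically optimized controllers. Here we determine the order of the best robustness margin available to any controller with error at most $\varepsilon$, for every ring of $N\ge7$ spins and every transfer distance $d$. For $d\ge2$ the best margin against bias spillage is of order $\varepsilon$. The best margin against coupling uncertainty stays bounded away from zero unless $N$ is even and $d$ is odd, in which case it is of order $\varepsilon^{1/(N-d-1)}$. Localization is free of both limitations, and nearest-neighbor transfer has an error floor. We also show that the log-sensitivity can remain bounded while the margin collapses.

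## I. INTRODUCTION

Rings of coupled spins are simple models of quantum routers, and their excitations can be directed by shaping the energy landscape with time-independent fields [2]. Classical control suggests that a more accurate transfer should be less robust. For spin rings the evidence is mixed [3,4].

O'Neil, Jonckheere, Schirmer and Langbein [1] tested this expectation on an 11-ring, using rank correlations of the fidelity with the log-sensitivity and with the structured singular value $\mu$. They found anti-classical trends mainly for short transfers and classical trends for long ones, and asked what happens for arbitrary rings and transfers. The log-sensitivity statistics were later extended to rings of up to 20 spins [5]. On the analytic side, the log-sensitivity can diverge as the error vanishes [6], and the differential sensitivity vanishes at perfect transfer [7]. Most recently, [8] certifies lower bounds on the fidelity-threshold margin of a given controller. These results concern a given controller or sample of controllers. They do not say what the best controller can achieve.

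In this paper we answer that question up to constant factors, by proving bounds valid for all controllers and constructing controllers that attain them. Two of the three constructions adapt known ingredients: barriers next to the end spins [9,10], the engineered chain of [12], and transfer through a resonant mode [9,11]. Effects of chain parity on particular protocols, and the resilience of a zero mode to coupling disorder, also appear in [9,11]. To our knowledge the bounds over all controllers, the exponents and the third, multiscale, construction are new.

## II. BACKGROUND

### A. *Problem Formulation and Structure*

We use the model of [1]. In the single-excitation subspace the Hamiltonian is $H=H_0+D$. Here $H_0=\sum_k S_{k,k+1}$ with $S_{k,k+1}=|k\rangle\langle k+1|+|k+1\rangle\langle k|$, indices are taken modulo $N$, and $D$ is real and diagonal with entries $D_k$. The input spin $u$ and output spin $v$ are joined by two arcs, of lengths $d\le N/2$ and $N-d$.

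Fix a half-window $0<\tau\le1$; in [1], $\tau=0.1$. A *controller* is any pair $(D,t_f)$ with $t_f\ge\tau$. No symmetry and no upper bound on $D$ or $t_f$ is imposed. For $x\in\mathbb R^N$, coupling uncertainty and bias spillage give, respectively,

$$H_x=H+\sum_k x_kS_{k,k+1},\qquad H_x=H+\sum_k x_kD_kS_k,$$

where $S_k$ is diagonal with entries $\tfrac12,-1,\tfrac12$ at spins $k-1,k,k+1$. The transfer probability and the error are

$$\mathrm{prob}_x(t)=|\langle v|e^{-iH_xt}|u\rangle|^2,\qquad \mathrm{err}(x)=1-\frac1{2\tau}\int_{t_f-\tau}^{t_f+\tau}\mathrm{prob}_x(t)\,dt .$$

### B. *Sensitivity Analysis*

The log-sensitivities are $s_k=\partial_{x_k}\log\mathrm{err}(x)|_{x=0}$. We write $s_k^{c}$ for coupling uncertainty and $s_k^{s}$ for spillage.

### C. *Margin Analysis*

For finite perturbations we use a time-domain margin, as in [8], rather than the frequency-domain $\mu$. Fix a threshold $0<\theta<1$. The *margin* of a controller is the largest $\delta\le\frac12$ such that $\mathrm{err}(x)\le\theta$ whenever $\|x\|_\infty\le\delta$. Let $\mathcal M_c(\varepsilon)$ and $\mathcal M_s(\varepsilon)$ be the suprema of the coupling and spillage margins over all controllers with $\mathrm{err}(0)\le\varepsilon$.

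Positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $N,\tau,\theta$. We often use Duhamel's formula and its consequence $\|e^{-iAt}-e^{-iA't}\|\le|t|\,\|A-A'\|$ for Hermitian $A,A'$.

## III. RESULTS

### A. *Statement of the Limitations*

Throughout, $N\ge7$.

**Theorem 1.** *For all sufficiently small $\varepsilon$, the best margins are as in Table I. For $d=1$, every controller has $\mathrm{err}(0)>\tau^2/100$.*

Table I: Best margins over all controllers with nominal error at most $\varepsilon$.

| Transfer | $\mathcal M_c(\varepsilon)$ | $\mathcal M_s(\varepsilon)$ |
|---|---|---|
| $d=0$ | $1/2$ | $1/2$ |
| $d=1$ | no controller | no controller |
| $d\ge2$, with $d$ even or $N$ odd | $\asymp1$ | $\asymp\varepsilon$ |
| $d\ge3$ odd, $N$ even | $\asymp\varepsilon^{1/(N-d-1)}$ | $\asymp\varepsilon$ |

The upper bound on $\mathcal M_s$ needs spillage at only one spin. Hence the table also holds for the single uncertainties of [1], with the possible exception of the upper bound on $\mathcal M_c$ in the last row. In particular it covers the 11-ring completely.

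The second result gives the best robust performance at a prescribed level of spillage.

**Theorem 2.** *For $d\ge2$ and spillage of small size $\delta$,*

$$\inf_{(D,t_f)}\ \max_{\|x\|_\infty\le\delta}\mathrm{err}(x)\asymp\delta^{2/3}.$$

The third shows that the log-sensitivity does not detect the spillage limitation.

**Theorem 3.** *Let $\varepsilon>0$.*

*(i) If $d\ne1$, some controller has $\mathrm{err}(0)\le\varepsilon$ and $\sum_k|s^s_k|\le6$.*

*(ii) If $d\ge2$, and $d$ is even or $N$ is odd, some controller has $\mathrm{err}(0)\le\varepsilon$ and $\max_k|s^c_k|\le C$.*

### B. *Two Basic Estimates*

Barriers next to the terminal spins are known to permit accurate readout over a wide window [10]. We first show that they are necessary.

**Lemma 1.** *Suppose $\mathrm{err}(0)\le\varepsilon$, where $0<\varepsilon\le\tau^2/100$. There are $E\in\mathbb R$ and vectors $\tilde u,\tilde v$ of norm at most one such that $\alpha_w=\|\tilde w-|w\rangle\|$ and $\beta_w=\|(H-E)\tilde w\|$ satisfy*

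$$\alpha_u^2+\alpha_v^2+\tfrac{\tau^2}{3}(\beta_u^2+\beta_v^2)\le4\varepsilon. \tag{1}$$

*Moreover $d\neq1$, and*

$$|D_{w\pm1}-D_w|\ge\frac1{5\sqrt\varepsilon}\qquad(w=u,v). \tag{2}$$

*Proof.* Let $\phi_r$ be real orthonormal eigenvectors of $H$ with eigenvalues $\lambda_r$, and put $b_r=\phi_r(u)\phi_r(v)$. Averaging over the window gives

$$1-\varepsilon\le\sum_{r,s}|b_r||b_s|\,|\mathrm{sinc}\,\tau(\lambda_r-\lambda_s)|.$$

Since $\sum_s|b_s|\le1$, some $E=\lambda_s$ satisfies $\sum_r|b_r||\mathrm{sinc}\,\tau(\lambda_r-E)|\ge1-\varepsilon$. We may replace $|b_r|$ here by the larger weights $\frac12(\phi_r(u)^2+\phi_r(v)^2)$, which sum to one.

Next, $\sin^{-2}y\ge y^{-2}+\frac13$. This follows from the Laurent series for $|y|<\pi$ and is trivial otherwise. Therefore

$$1-|\mathrm{sinc}\,y|\ge\tfrac12(1-\mathrm{sinc}^2y)\ge \frac{y^2}{2(3+y^2)}.$$

With $Y=\tau(H-E)/\sqrt3$ we obtain $\sum_{w=u,v}\langle w|Y^2(1+Y^2)^{-1}|w\rangle\le4\varepsilon$. This is exactly (1) for $\tilde w=(1+Y^2)^{-1}|w\rangle$.

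Row $k$ of $(H-E)\tilde w$ now yields

$$|(D_k-E)\tilde w_k+\langle k|H_0|w\rangle|\le\sqrt2\,\alpha_w+\beta_w\le2\sqrt{\varepsilon(2+3/\tau^2)}<0.45 .$$

We also have $\alpha_w\le2\sqrt\varepsilon\le0.2$. Taking $k=w$ gives $|D_w-E|<0.57$, and taking $k=w\pm1$ gives $|D_{w\pm1}-E|\ge0.275/\sqrt\varepsilon\ge2.75$. These bounds imply (2), and they are incompatible if $u$ and $v$ are neighbors. ∎

The second estimate is a quantitative form of standard adiabatic elimination.

**Lemma 2.** *Let $H=\begin{pmatrix}A&G^T\\G&B\end{pmatrix}$ be real symmetric, with $B$ invertible and $|u\rangle$ in the first block. Put $H_{\rm eff}=A-G^TB^{-1}G$ and $\eta=\|B^{-1}G\|$. Then*

$$\|e^{-iHt}|u\rangle-e^{-iH_{\rm eff}t}|u\rangle\|\le\eta\,(2+|t|\,\|H_{\rm eff}\|).$$

*Proof.* The map $Z=\binom{I}{-B^{-1}G}$ differs from the inclusion by $\eta$ in norm, and $HZ-ZH_{\rm eff}=\binom{0}{B^{-1}GH_{\rm eff}}$. Apply Duhamel's formula to $e^{-iHt}Z-Ze^{-iH_{\rm eff}t}$. ∎

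Lemma 1 settles $d=1$. For $d=0$, take $D_u=\Lambda$ and all other biases zero. Under either perturbation with $\|x\|_\infty\le\frac12$, the diagonal entry at $u$ is at least $\Lambda/4$ away from all others. Shift it to zero and eliminate the other spins. Lemma 2 gives $\mathrm{err}(x)=O(\Lambda^{-2})$ at $t_f=\tau$, which proves the first row of Table I.

From now on $d\ge2$. Each construction uses one *active* arc, with spins relabeled $u=0,1,\dots,L=v$. The remaining spins are *idle*. Suppose all idle spins have bias $\Lambda$ and everything else is fixed. By Lemma 2, as $\Lambda\to\infty$ the coupling error $\mathrm{err}(x)$ converges to that of the open chain $0,\dots,L$, uniformly for $\|x\|_\infty\le\frac12$.

### C. *Coupling Uncertainty Results*

*1) An even arc gives a fixed margin.* Suppose $d$ is even or $N$ is odd. Then one arc has even length $L=2m$. We make it active, taking the short arc if both are even, so there are at least two idle spins.

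Let $K$ be the tridiagonal matrix on spins $0,2,\dots,2m$ with zero diagonal and couplings $\gamma_j=\sqrt{j(m+1-j)}$, $1\le j\le m$. It satisfies $|\langle v|e^{iK\pi/2}|u\rangle|=1$ [12]. For small $h$, set $\gamma_0=\gamma_{m+1}=1$ and

$$D_{2j-1}=\frac1{h\gamma_j},\qquad D_{2j}=h(\gamma_j+\gamma_{j+1}),\qquad D_{\rm idle}=\frac1h,\qquad t_f=\frac{\pi}{2h}. \tag{3}$$

Eliminate the odd and idle spins. For $\|x\|_\infty\le\delta\le\frac12$ we have $\eta=O(h)$ and $H_{\rm eff}=-hK+O(h^2+h\delta)$. Lemma 2 and Duhamel's formula place the state within $O(h+\delta)$ of a phase multiple of $|v\rangle$ throughout the window. Thus

$$\mathrm{err}(x)\le C(h+\delta)^2 .$$

Taking $h=c\sqrt\varepsilon$ proves $\mathcal M_c\asymp1$.

*2) Two odd arcs force a vanishing margin.*

**Proposition 1.** *Let $N$ be even, $d$ odd and $L=N-d=2m+1$. Suppose $\mathrm{err}(0)\le\varepsilon\le\tau^2/100$, and let $0<p<1$ and $0<\delta\le\frac12$. For all $x\in[-\delta,\delta]^N$ outside a fraction $p$ of the volume,*

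$$\sup_t\mathrm{prob}_x(t)\le C\left(\frac{\varepsilon}{(p\delta)^{L-1}}\right)^{1/L}. \tag{4}$$

Taking $p=\frac12$ gives $\mathcal M_c\le C\varepsilon^{1/(L-1)}$. Because of the supremum over $t$, adjusting the readout time does not help.

*Proof.* Write $J_k=1+x_k$, and call $(k,k+1)$ bond $k$.

*Step 1: generic eigenvectors.* An eigenvector $\phi$ that vanishes at spin $k$ is an eigenvector of the chain obtained by deleting $k$. That chain does not depend on $J_k$, has simple spectrum, and has eigenvectors with nonzero end entries. The remaining equation $J_{k-1}\phi_{k-1}+J_k\phi_{k+1}=0$ therefore holds for only finitely many $J_k$. So for almost every $x$, no eigenvector has a zero entry. In particular all eigenvalues are then simple.

*Step 2: logarithmic derivatives.* We claim that, outside a fraction $p$ of the cube, every eigenvector satisfies

$$|\partial_{x_j}\log(\phi_{k+1}/\phi_k)|\le\Gamma:=C/(p\delta)\quad\text{for all }j,k. \tag{5}$$

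We may take $\Gamma\ge1$. Fix a line parallel to the $x_j$ axis through a generic point, and let $z=x_j$ be complex. Put $\chi(\lambda,z)=\det(\lambda-H_x)$. On each eigenvalue branch, $f=\phi_{k+1}/\phi_k$ equals $P_k/Q_k$, where $P_k,Q_k$ are the $(k+1,k)$ and $(k,k)$ entries of $\mathrm{adj}(\lambda-H_x)$. These polynomials in $(\lambda,z)$ have total degree at most $N$.

The discriminant of $\chi$ and its resultants in $\lambda$ with all $P_k,Q_k$ are polynomials in $z$. They are nonzero by Step 1 and have at most $3N^3$ zeros in total. On a disk of radius $\xi$ free of these zeros, each branch is analytic and $f$ is analytic and nonvanishing.

If $f$ is not constant, it takes each value $y$ at most $N^2$ times on the disk. This is Bézout's theorem, applied to $P_k-yQ_k$ and the irreducible factor of $\chi$ containing the branch. Hence the image of $\log f$ contains no disk of radius exceeding $\pi N^2$.

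By Bloch's theorem [14, Ch. XII], that image contains a disk of radius $b\,\xi|f'/f|$, where $b>0$ is an absolute constant and $f'/f$ is evaluated at the center. So $|f'/f|\le\pi N^2/(b\xi)$. Discarding the points within $\xi$ of a zero, for each of the $N$ directions, removes at most a fraction $3N^4\xi/\delta$ of the cube. The choice $\xi=p\delta/(3N^4)$ proves (5).

*Step 3: comparing bonds.* Fix $x$ satisfying (5) and a real unit eigenvector $\phi$. Put $X_k=\phi_k\phi_{k+1}$ and $q=\min(\phi_u^2,\phi_v^2)$, and let $j$ maximize $|X_j|$. With a dot denoting $\partial_{x_j}$, define the Wronskian

$$W_k=J_k(\phi_k\dot\phi_{k+1}-\dot\phi_k\phi_{k+1}).$$

By (5), $|W_k|\le\frac32\Gamma|X_k|$. Differentiating $H_x\phi=\lambda\phi$ and using $\dot\lambda=2X_j$ gives

$$W_k-W_{k-1}=2X_j\phi_k^2\qquad(k\ne j,j+1).$$

Take bonds $l,l'\ne j$, one on each arc. Cutting them splits the ring into two pieces, one containing $u$ and the other $v$. Summing over the piece that does not contain bond $j$ gives $|W_l-W_{l'}|\ge2q|X_j|$. Hence

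$$\max(|X_l|,|X_{l'}|)\ge q|X_j|/(2\Gamma).$$

This holds trivially if $l$ or $l'$ equals $j$. Now choose $l$ and $l'$ to minimize $|X|$ on their arcs. It follows that on one arc *every* bond satisfies $q|X_j|/(2\Gamma)\le|X_k|\le|X_j|$.

*Step 4: parity.* That arc has odd length $2m'+1$ with $m'\le m$. Numbering it from $u=0$, we have the telescoping identity

$$\phi_u\phi_v=X_0\prod_{i=1}^{m'}\frac{X_{2i}}{X_{2i-1}}.$$

Let $A_x=H_x-D$, so $\|A_x\|\le3$. Rows $0$ and $1$ of the eigenvalue equation give

$$(D_1-D_0)X_0=\phi_1(A_x\phi)_0-\phi_0(A_x\phi)_1 .$$

By (2), $|X_0|\le15\sqrt\varepsilon$. Since $q\ge|\phi_u\phi_v|^2$, we conclude that $|\phi_u\phi_v|^{2m+1}\le15\sqrt\varepsilon\,(2\Gamma)^m$. Finally, $\sqrt{\mathrm{prob}_x(t)}$ is at most the sum of $|\phi_u\phi_v|$ over the $N$ eigenvectors. This proves (4). ∎

*3) A multiscale controller attains this order.*

**Proposition 2.** *Let the active arc have length $L=2m+1\geq3$. For every small $\rho>0$ there is a controller with*

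$$\mathrm{err}(0)\le C\rho^{2m},\qquad \mathrm{err}(x)\le C(\rho+\delta/\rho)^2\quad\text{for }\|x\|_\infty\le\delta\le c\rho .$$

Making the long arc active and taking $\rho=c\,\varepsilon^{1/(2m)}$ gives $\mathcal M_c\ge c\,\varepsilon^{1/(N-d-1)}$.

*Proof.* By Section III-B it suffices to treat the open chain.

*Step 1: the biases.* Let $a_0=1$, and let $a=(a_1,\dots,a_m)$ range over a fixed compact neighborhood of $(1,\dots,1)$ in $(0,\infty)^m$. Put $n_{-1}=n_{L+1}=0$ and

$$n_{2j}=n_{L-2j}=a_j\rho^j\quad(0\le j\le m),\qquad D_k=\frac{n_{k-1}+n_{k+1}}{n_k}. \tag{6}$$

The usual ground-state substitution $\psi_k=(-1)^kn_kf_k$ gives

$$(H\psi)_k=\frac{(-1)^k}{n_k}(\mathcal Lf)_k,\qquad(\mathcal Lf)_k=g_{k-1}(f_k-f_{k-1})+g_k(f_k-f_{k+1}).$$

Thus $\mathcal L$ is the Laplacian of a resistor chain with conductances $g_k=n_kn_{k+1}$. Explicitly,

$$g_{2j}=a_ja_{m-j}\rho^m,\qquad g_{2j-1}=\kappa_j\rho^{m+1},\qquad\kappa_j:=a_ja_{m+1-j}.$$

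The matrix $H$ is a sum of positive semidefinite rank-one blocks, one per bond, with nonzero eigenvalues $n_k/n_{k+1}+n_{k+1}/n_k\ge2$. The $m+1$ even bonds are disjoint. Hence the eigenvalues $0=\lambda_0<\dots<\lambda_L$ satisfy $\lambda_{m+1}\ge2$.

*Step 2: the small eigenvalues.* Put $\kappa_0=0$ and $R_j=\sum_{i=j+1}^{m-j}\kappa_i^{-1}$. We claim that for $1\le r\le m$, with $j=\lfloor r/2\rfloor$,

$$\lambda_r=\rho^{m+1-2j}\big(\ell_r+O(\rho)\big),\qquad \ell_{2j}=\frac{\kappa_j}{a_j^2},\quad\ell_{2j+1}=\frac{\kappa_j+2/R_j}{a_j^2}. \tag{7}$$

To see this, set $f_{2j}=1$, $f_{L-2j}=(-1)^r$, and $f_k=0$ for $k\le2j-2$ and $k\ge L-2j+2$. At the remaining spins impose $(\mathcal Lf)_k=0$. Then $|f_k|\le1$, and the series rule for resistors gives

$$\omega_r:=(\mathcal Lf)_{2j}/n_{2j}^2=\rho^{m+1-2j}(\ell_r+O(\rho)).$$

We estimate the residual $(H-\omega_r)\psi$ entry by entry.

- At spins $2j$ and $L-2j$ it vanishes.
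- At the spins where we imposed $(\mathcal Lf)_k=0$, we have $n_k=O(\rho^{j+1})$, so it is $O(\omega_r\rho^{j+1})$.
- At spins $2j-2$ and $L-2j+2$, present if $j\ge1$, it is $O(\rho^{m+1}/\rho^{j-1})=O(\omega_r\rho^{j+1})$.
- Elsewhere it vanishes.

Since $\|\psi\|\ge c\rho^j$, there is an eigenvalue $\omega_r(1+O(\rho))$. For small $\rho$ these $m$ eigenvalues are positive, increasing in $r$, and less than $2$. They are therefore $\lambda_1,\dots,\lambda_m$.

*Step 3: tuning.* The continuous map $a\mapsto\ell=(\ell_1,\dots,\ell_m)$ is injective. Indeed $R_0=2/\ell_1$, and for $1\le j<m/2$,

$$\frac{\ell_{2j+1}}{\ell_{2j}}=\frac{R_j+2/\kappa_j}{R_j}=\frac{R_{j-1}}{R_j}.$$

So $\ell$ determines all $R_j$ with $j<m/2$, and hence all $\kappa_j=\kappa_{m+1-j}$. Then $a_j^2=\kappa_j/\ell_{2j}$ for $1\le j\le m/2$, and $\kappa_j=a_ja_{m+1-j}$ determines the rest.

By invariance of domain, the image contains a closed ball about $\ell^*=\ell(1,\dots,1)$, on which the inverse is continuous. The rescaled eigenvalues $\lambda_r/\rho^{m+1-2\lfloor r/2\rfloor}$ are continuous in $a$ and converge uniformly to $\ell_r$. By Brouwer's theorem, for small $\rho$ they attain every point of the concentric ball of half the radius.

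Put $t_f=\pi/(\ell_1^*\rho^{m+1})$. For $r\ge2$, a change of $O(\rho^2)$ in the rescaled eigenvalue suffices to move $\lambda_rt_f$ by $2\pi$. We can therefore choose $a$ so that

$$\lambda_1t_f=\pi,\qquad\lambda_rt_f\in\pi r+2\pi\mathbb Z\quad(0\le r\le m). \tag{8}$$

*Step 4: nominal error.* Let $\Pi$ project onto the lowest $m+1$ eigenvectors. The chain is mirror symmetric, so its eigenvectors alternate in parity, and (8) is the familiar transfer condition [13]. It gives $e^{-iHt_f}\Pi|u\rangle=-\Pi|v\rangle$.

By (6), $D_0$ and $1/D_1$ are $O(\rho^m)$. So $y=|0\rangle-D_1^{-1}|1\rangle$ satisfies $\|y-|u\rangle\|+\|Hy\|=O(\rho^m)$. Since $\lambda_{m+1}\ge2$, it follows that

$$\|(I-\Pi)|u\rangle\|=O(\rho^m),\qquad\|e^{-iHs}|u\rangle-|u\rangle\|=O(\rho^m)\quad(|s|\le\tau).$$

The same holds for $v$. Hence $\mathrm{err}(0)=O(\rho^{2m})$.

*Step 5: perturbed error.* In the variables $f$, the perturbation replaces $\mathcal L$ by $\mathcal L+\mathcal P$, where $\mathcal P_{k,k+1}=\mathcal P_{k+1,k}=-x_kg_k$. Thus $\|\mathcal P\|=O(\delta\rho^m)$. The block of $\mathcal L$ on the interior spins $1,\dots,L-1$ is at least $c\rho^{m+1}I$. For $\delta$ at most a small multiple of $\rho$, the same is true of $\mathcal L+\mathcal P$.

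Apply Lemma 2, keeping only $u$ and $v$. Given boundary values of unit norm, let $f^0$ and $f$ extend them so that $\mathcal Lf^0$ and $(\mathcal L+\mathcal P)f$ vanish in the interior. Then $f^0=O(1)$ and $f-f^0=O(\delta/\rho)$. As $n_k=O(\rho)$ in the interior, $\eta=O(\rho)$. The quadratic form of $H_{\rm eff}$ on these boundary values is

$$f^T(\mathcal L+\mathcal P)f=(f^0)^T\mathcal Lf^0+(f^0)^T\mathcal Pf .$$

The end-to-end conductance of $\mathcal L$ is $\omega_1/2$, so

$$H_{\rm eff}=\frac{\omega_1}2\begin{pmatrix}1&1\\1&1\end{pmatrix}+O(\delta\rho^m).$$

Since $\omega_1t_f=\pi+O(\rho)$ and $t_f=O(\rho^{-m-1})$, the state is within $O(\rho+\delta/\rho)$ of $-|v\rangle$ throughout the window. ∎

### D. *Bias Spillage Results*

*1) A limitation for every controller.* Number the spins so that $u=1$ and $v=1+d$.

**Proposition 3.** *Let $d\ge2$ and $\mathrm{err}(0)\le\varepsilon\le\tau^2/100$. For one of the spins $j\in\{N,1\}$, spillage of any size $x_j\neq0$ at that spin alone gives*

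$$\sup_t\mathrm{prob}_x(t)\le100\,\varepsilon+\frac{5400\,\varepsilon^2}{\tau^2x_j^2}. \tag{9}$$

The constants do not depend on $N$ or $d$. Inequality (9) implies $\mathcal M_s\le C\varepsilon$.

*Proof.* By (2), $\max(|D_N|/2,|D_1|)\ge1/(15\sqrt\varepsilon)$. Choose $j$ attaining this maximum, and put $V=x_jD_jS_j$ and $\Delta=V_{uu}$. Then $V|v\rangle=0$, and

$$|\Delta|\ge\frac{|x_j|}{15\sqrt\varepsilon},\qquad\|V\|\le2|\Delta|,\qquad\|V-\Delta I\|\le3|\Delta|. \tag{10}$$

With the vectors of Lemma 1,

$$\|(H_x-E-\Delta)\tilde u\|\le\beta_u+3|\Delta|\alpha_u,\qquad\|(H_x-E)\tilde v\|\le\beta_v+2|\Delta|\alpha_v .$$

Evaluate $\langle\tilde v|e^{-iH_xt}(H_x-E)|\tilde u\rangle$ by letting $H_x-E$ act first to the right and then to the left. This bounds $|\Delta\langle\tilde v|e^{-iH_xt}|\tilde u\rangle|$ by the sum of the two residuals. Replacing $\tilde u,\tilde v$ by $|u\rangle,|v\rangle$ costs at most $\alpha_u+\alpha_v$ in the amplitude, so

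$$\sqrt{\mathrm{prob}_x(t)}\le4\alpha_u+3\alpha_v+(\beta_u+\beta_v)/|\Delta| .$$

By Cauchy–Schwarz and (1), $\mathrm{prob}_x(t)\le4\varepsilon\,(25+6/(\tau\Delta)^2)$. Now use (10). ∎

*2) Matching controllers.* It suffices to find controllers with

$$\mathrm{err}(0)=O(h^2),\qquad\|D\|=O(1/h),\qquad t_f=O(1/h). \tag{11}$$

For these, Duhamel's formula gives

$$\mathrm{err}(x)\le C(h+\|x\|_\infty/h^2)^2. \tag{12}$$

Taking $h=c\sqrt\varepsilon$ then proves $\mathcal M_s\ge c\,\varepsilon$. If there is an even arc, (3) satisfies (11), so one controller attains both optimal orders.

Otherwise, make the long arc active. Then $L\ge5$ and there are at least two idle spins. Let $H_1$ be the Hamiltonian of the chain $2,\dots,L-2$ in which each bias equals the number of neighbors within that chain. Its kernel is spanned by the unit vector $\varphi$ with entries $(-1)^k/\sqrt{L-3}$.

Use these biases, adding $h$ at spins $2$ and $L-2$. Put bias $1/h$ on spins $1$ and $L-1$ and on the idle spins, and $2h$ on $u$ and $v$. Eliminating the spins of bias $1/h$ gives $\eta=O(h)$ and

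$$H_{\rm eff}=H_1-h\big(|0\rangle\langle2|+|L\rangle\langle L-2|+\text{h.c.}\big)+O(h^2).$$

Apply Lemma 2 again, keeping $|u\rangle,\varphi,|v\rangle$. Once more $\eta=O(h)$. Up to $O(h^2)$, what remains is a three-site chain with zero diagonal and couplings of modulus $h/\sqrt{L-3}$. It transfers perfectly at $t_f=\pi\sqrt{(L-3)/2}\,/h$. Both eliminations cost $O(h)$ in the state, so (11) holds. This completes the proof of Theorem 1.

*3) Proof of Theorem 2.* The upper bound is (12) with $h=\delta^{1/3}$.

For the lower bound, suppose the worst-case error is at most $\varepsilon$. We may assume $\varepsilon$ is below a small constant. Take $V$ and $\Delta$ as in (10), with $x_j=\delta$, and put

$$U(t)=e^{-i(H-E)t},\qquad\tilde U(t)=e^{-i(H+V-E)t},\qquad s=\tfrac1{100}\min\left(\frac{\tau}{\sqrt\varepsilon},\frac1{|\Delta|}\right).$$

For $|t|\le s$ and $w=u,v$, (1) and (10) give

$$\|U(t)|w\rangle-|w\rangle\|\le2\alpha_w+s\beta_w\le0.08,\qquad\|\tilde U(t)|w\rangle-|w\rangle\|\le0.1 .$$

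Duhamel's formula therefore yields

$$\big|\langle w|\tilde U(s)-U(s)|w\rangle+isV_{ww}\big|\le0.36\,s|\Delta|. \tag{13}$$

On the other hand, at some time in the window $U$ carries $|u\rangle$ to a state of fidelity at least $1-\varepsilon$ with $|v\rangle$. The two corresponding projectors differ by at most $2\sqrt\varepsilon$ in trace norm, and the expectation of $U(s)$ is conserved. Hence

$$|\langle u|U(s)|u\rangle-\langle v|U(s)|v\rangle|\le2\sqrt\varepsilon .$$

The same holds for $\tilde U$. Comparing with (13), where $V_{uu}=\Delta$ and $V_{vv}=0$, gives $0.28\,s|\Delta|\le4\sqrt\varepsilon$. For small $\varepsilon$ this rules out $s=1/(100|\Delta|)$, so $|\Delta|\le C\varepsilon$. By (10), $\delta\le C\varepsilon^{3/2}$. ∎

### E. *Log-Sensitivity Results*

*Proof of Theorem 3(i).* We may assume $\varepsilon\le\tau^2/100$. Take a controller $(D^0,t_f)$ with error at most $\varepsilon/2$. Let $|D|$ denote the Euclidean norm of the bias vector. With $t_f$ fixed, minimize over $D$ the function

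$$\mathrm{err}(0)\cdot\big(1+|D|^3/|D^0|^3\big).$$

By (2), $\mathrm{err}(0)\ge\min\{\tau^2/100,\ 1/(50|D|^2)\}$. The function therefore tends to infinity with $|D|$, and a minimizer exists. Comparison with $D^0$ shows that its error is at most $\varepsilon$.

At the minimizer, $\zeta=\nabla_D\log\mathrm{err}(0)$ satisfies $|\zeta|\le3/|D|$. Since $s^s_k=D_k(\frac12\zeta_{k-1}-\zeta_k+\frac12\zeta_{k+1})$, Cauchy–Schwarz gives $\sum_k|s^s_k|\le2|D||\zeta|\le6$. ∎

*Proof of Theorem 3(ii).* Consider first the open chain with the biases (3), now taking $\gamma_0=\gamma_{m+1}=0$. Then

$$hH_x=B+hA_x+h^2B',$$

where $A_x$ is the hopping matrix, $B$ is diagonal and positive exactly on the odd spins, and $B'$ is diagonal and supported on the even spins.

Let $P(h,x)$ be the spectral projector of this matrix for the eigenvalues near zero, and let $P_0$ project onto the even spins. Near $(h,x)=(0,0)$ the orthogonal matrix

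$$Q=\big(PP_0+(I-P)(I-P_0)\big)\big(I-(P-P_0)^2\big)^{-1/2}$$

is analytic, equals $I$ at $h=0$, and block-diagonalizes $hH_x$ [15, Ch. II]. Conjugation by $\mathrm{diag}((-1)^k)$ has the same effect as $h\to-h$. So the diagonal blocks of $Q$ and of $Q^T(hH_x)Q$ are even in $h$, and the off-diagonal blocks of $Q$ are odd. Thus

$$Q^TH_xQ=hK_1(h,x)\oplus\big(B/h+hK_2(h,x)\big),$$

with $K_1,K_2$ analytic and even in $h$. Second-order perturbation theory gives $K_1(0,0)=-K$.

For $t=O(1/h)$, Duhamel's formula bounds the $x$-derivatives of the propagators of both blocks by a constant. The second block enters the transfer amplitude through two factors of order $h$. Consequently

$$\mathrm{prob}_x(t)=F(ht,x)+O(h^2),\qquad F(\sigma,x)=|\langle v|e^{-i\sigma K_1(0,x)}|u\rangle|^2,$$

and the remainder has $x$-derivatives of order $h^2$ as well.

The function $F$ attains its maximum, one, at $(\pi/2,0)$. So $\nabla_xF(\sigma,0)$ is a multiple of $\sigma-\pi/2$ plus $O((\sigma-\pi/2)^2)$. The linear term averages to zero over the window. Hence $\mathrm{err}(0)$ and $\nabla_x\mathrm{err}(0)$ are both $O(h^2)$.

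Now restore the idle spins with bias $\Lambda\to\infty$. The error converges uniformly in $x$, and its second $x$-derivatives are bounded by $4(t_f+\tau)^2$. Its gradient therefore converges too, so both estimates hold on the ring for large $\Lambda$. Finally $|D_1-D_0|=O(1/h)$, so (2) gives $\mathrm{err}(0)\ge ch^2$. Thus $|s_k^c|\le C$. ∎

## IV. CONCLUSION

We have determined when accuracy over a readout window must cost robustness in a statically biased spin ring. Against spillage it must, for every transfer with $d\ge2$. Against coupling uncertainty it must exactly when both arcs are odd.

For the 11-ring this separates two findings of [1]. The spillage limitation is fundamental, which is consistent with localization being the only anti-classical case of the $\mu$-test in [1, Table III]. The classical coupling trends for the transfers $1\to4$, $1\to5$ and $1\to6$ reflect no such limitation. Each admits arbitrarily small error with a fixed margin, and also with bounded log-sensitivity. For $1\to4$ and $1\to6$ our controllers achieve this by going the long way around the ring.

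The results are asymptotic in $\varepsilon$, allow long readout times, and do not predict the rank correlations of a particular optimizer's output. Looking forward, it remains to find the dependence of the optimal constants on $N$ and to treat bounded readout times. For two odd arcs, it is also open whether a single uncertain coupling already forces the exponent $1/(N-d-1)$, and whether Theorem 3(ii) persists.
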